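\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{coroB}{Corollary B}
\newtheorem*{teoC}{Theorem C}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\wcF}{\widetilde{\mathcal F}}
\newcommand{\wcG}{\widetilde{\mathcal G}}
\newcommand{\mt}{\widetilde M}

\title[Transverse Anosov foliations and incompressible tori]{Reeb surfaces of transverse Anosov foliations and incompressible tori}
\author{Claude}
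\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two transverse skew Anosov foliations of a closed 3-manifold that have the same circle at infinity and determine the same orientation. We show that either they intersect in an Anosov flow, or their intersection has finitely many Reeb annuli and the core of each one is homotopic into a $\pi_1$-injective torus. In a hyperbolic manifold the intersection is therefore always an Anosov flow. This answers two questions of Fenley and Potrie positively for such pairs. We also show that for general minimal foliations both answers are negative.

\medskip
\noindent{\bf Keywords:} Transverse foliations, Anosov flows, Reeb surfaces, 3-manifolds.

\noindent{\bf MSC 2020:} 57R30, 37D20, 37C86, 57K30.
\end{abstract}

\maketitle

\section{Introduction}

Two transverse foliations $\cF_1,\cF_2$ of a closed 3-manifold $M$ cut out a one dimensional foliation $\cG=\cF_1\cap\cF_2$. This paper is about when $\cG$ is forced to be an Anosov flow, and about the topology that $M$ must have when it is not.

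Fenley and Potrie \cite[Theorem A]{FP1} proved a dichotomy for minimal foliations on the unit tangent bundle $T^1S$ of a closed orientable hyperbolic surface: either $\cG$ is the orbit foliation of the geodesic flow, or it has a Reeb surface. For coorientable foliations a Reeb surface is a \emph{Reeb annulus}, that is, a compact annulus in a leaf of $\cF_1$ or $\cF_2$ on which $\cG$ is a Reeb component. The second case occurs, by an example of Matsumoto and Tsuboi \cite{MT} built along an incompressible torus. This led to the following questions \cite[\S 1.2 and \S 9]{FP1}.

\begin{question}\label{q1}
Do two transverse minimal foliations of a closed hyperbolic 3-manifold always intersect in the orbit foliation of a topological Anosov flow?
\end{question}

\begin{question}\label{q2}
Suppose that $\cF_1,\cF_2$ are minimal and that the lift $\wcG$ to the universal cover has non-Hausdorff leaf space. Must $M$ contain a $\pi_1$-injective torus, marked by non-Hausdorff bigons in every leaf? In particular, is this impossible when $M$ is atoroidal?
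\end{question}

A \emph{non-Hausdorff bigon} in a leaf $L$ of $\wcF_i$ is a pair of leaves of $\wcG$ that are non-separated in $L$ and join the same two distinct ideal points.

We call a coorientable foliation a \emph{skew Anosov foliation} if it is homeomorphic to the weak stable foliation of an $\RR$-covered Anosov flow that is not orbit equivalent to a suspension. Such a foliation determines an action of $\pi_1(M)$ on a circle and an orientation of $M$. Two of them are \emph{compatible} if these data agree (Definition \ref{d.compatible}). Any two minimal foliations of $T^1S$ are compatible skew Anosov foliations. Two skew Anosov foliations of any manifold are compatible if they are isotopic or, more generally, \emph{uniformly equivalent}, meaning that the actions of $\pi_1(M)$ on their leaf spaces are conjugate.

\begin{teoA}
Let $\cF_1,\cF_2$ be transverse, compatible skew Anosov foliations of a closed 3-manifold $M$. Exactly one of the following holds.
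\begin{enumerate}[label={\upshape(\arabic*)}]
\item $\cG$ is the orbit foliation of a topological Anosov flow whose weak foliations are $\cF_1$ and $\cF_2$.
\item $\cG$ has Reeb annuli in both foliations, and only finitely many. If $\gamma\in\pi_1(M)$ represents the core of any one of them, then:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\gamma$ lies in a subgroup of $\pi_1(M)$ isomorphic to $\ZZ^2$;
\item every leaf of $\wcF_1$ and of $\wcF_2$ contains a non-Hausdorff bigon joining the two fixed points of $\gamma$ at infinity.
\end{enumerate}
\end{enumerate}
\end{teoA}

The main point is (a). It turns a Reeb annulus, which is a local object, into a restriction on the manifold, and it removes the second alternative altogether when $M$ is hyperbolic.

\begin{coroB}
In a closed hyperbolic 3-manifold, two transverse, uniformly equivalent skew Anosov foliations always intersect in the orbit foliation of a topological Anosov flow.
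\end{coroB}

So both questions have positive answers for compatible pairs. They do not in general, even for two isotopic Anosov foliations.

\begin{teoC}
Let $\cF$ be the weak stable foliation of a smooth Anosov flow on a closed 3-manifold. Suppose that $\cF$ is coorientable and not $\RR$-covered. Then there is a diffeomorphism $f$, isotopic to the identity, such that $f(\cF)$ is transverse to $\cF$ and the lift of $\cF\cap f(\cF)$ has non-Hausdorff leaf space. Consequently Questions \ref{q1} and \ref{q2} have negative answers.
\end{teoC}

Thus a coorientable weak foliation of a smooth Anosov flow on a hyperbolic manifold is $\RR$-covered if and only if each of its transverse isotopic copies meets it in an Anosov flow.

\subsection{Outline of the strategy and organization of the paper}
A leaf of $\wcG$ has two coordinates $x,y\in\RR$, which record the leaves of $\wcF_1$ and $\wcF_2$ containing it. They project to points $\bar x,\bar y$ of one circle at infinity. The proof compares these two points with the endpoints of the leaf.

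\begin{itemize}
\item {\bf Landing.} The set $\bar x=\bar y$ projects to a finite union of tori, whose closed leaves are sinks and sources of $\cG$. Every ray either lands at $\bar x$ or $\bar y$, or converges to one of these closed leaves (\S\ref{s.landing}).
\item {\bf The Anosov case.} If there are no such tori, then $\cG$ is an Anosov flow (\S\ref{s.anosov}).
\item {\bf Outermost periodic leaves.} Otherwise we fix the deck transformation $\gamma$ of a sink. In each $\gamma$-invariant leaf of $\wcF_i$, the outermost $\gamma$-invariant leaves of $\wcG$ turn out to be saddles, arranged as in an Anosov flow (\S\ref{s.periodic}).
\item {\bf Propagation.} Some outermost saddle is adjacent to a Reeb annulus, and each such saddle forces another one a step further along the leaf space. This gives infinitely many $\gamma$-invariant lifts of finitely many closed leaves, and hence the subgroup $\ZZ^2$ (\S\ref{s.reeb}).
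\end{itemize}

The tori of the first step may be compressible, so they do not give (a) directly. Sections \ref{s.skew} and \ref{s.pairs} set up the tools. Theorem C is proved in \S\ref{s.tilt}, which is independent of the rest.

\subsection{Earlier work}
Barbot, Fenley and Potrie \cite[Theorems 1.3 and 1.4]{BFP} extended the dichotomy of \cite{FP1} to uniformly equivalent skew Anosov foliations and to Anosov foliations of Seifert manifolds. Building on \cite{FP2}, Fenley and Potrie \cite[Theorem B]{FP3} treated all foliations with Gromov hyperbolic leaves, with generalized Reeb surfaces as an alternative. These theorems leave Reeb surfaces as a possibility in hyperbolic manifolds. On $T^1S$, item (b) is \cite[Theorem 9.1]{FP1}, and (a) is automatic because the fiber is central. We know of no earlier result of this kind in other manifolds. Our proof does not use these theorems, and it gives a new proof of the dichotomy for compatible pairs.

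Several of the tools are borrowed. Pushing rays to nearby leaves comes from \cite[\S 3.2]{FP1}, and outermost closed leaves are studied in \cite[\S 9]{FP1}. The coordinates $(x,y)$ and the tori $\bar x=\bar y$ come from \cite{BFP}. The space of triples is Thurston's \cite{Th}.

The foliation $f(\cF)$ in Theorem C is a version of Fenley's \emph{tilt} of $\cF$, see \cite{BT}. As reported in a footnote of \cite{BFP}, Buckminster and Taylor pointed out that a non $\RR$-covered Anosov foliation and its tilt answer a different question of that paper. The example is theirs; what we add is the verification that it also answers Questions \ref{q1} and \ref{q2}.

We do not settle Question \ref{q1} for all $\RR$-covered minimal foliations. For two skew Anosov foliations, \cite[Theorem 1.1]{BFP} and Corollary B leave open only the case where every leaf of $\wcF_1$ meets every leaf of $\wcF_2$.

\section{Skew Anosov foliations}\label{s.skew}

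Throughout, $M$ is a closed connected 3-manifold and $\Gamma=\pi_1(M)$. Foliations have $C^1$ leaves tangent to a continuous plane field. We write $S^1=\RR/2\ZZ$ and denote by $\bar u$ the image of $u\in\RR$ in $S^1$.

\subsection{The space of triples}
Let $\Theta=\{(a,b,c)\in\RR^3: a<b<c<a+2\}$. The following statement collects results of Barbot \cite{Ba}, Fenley \cite{Fe} and Thurston \cite{Th}; see also \cite{BM}.

\begin{theorem}\label{t.model}
Let $\cF$ be a cooriented skew Anosov foliation. There are an action of $\Gamma$ on $\RR$, by increasing homeomorphisms commuting with $u\mapsto u+2$, and an equivariant homeomorphism $t:\mt\to\Theta$ with the following properties.
\begin{enumerate}[label={\upshape(\roman*)}]
\item The leaves of $\wcF$ are the level sets of $a$, which increases in the positive transverse direction. They are the weak stable leaves of a flow $\varphi$ conjugate to a smooth Anosov flow. The weak unstable leaves are the level sets of $c$, and $b$ decreases from $c$ to $a$ along each orbit.
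\item The action on $\RR$ is minimal, and the stabilizer of a point is trivial or infinite cyclic.
\item A nontrivial element with a fixed point in $\RR$ has exactly two fixed points in $S^1$, one attracting and one repelling.
\end{enumerate}
\end{theorem}

Here $(a,c)$ are the usual coordinates on the orbit space, which is a strip. The number $b(p)$ is the weak stable leaf at distance one from $p$ along the positive strong unstable ray, for an adapted metric. We call $t$ a \emph{model} of $\cF$. Note that $\Gamma$ acts properly discontinuously and cocompactly on $\Theta$, preserving its orientation.

\begin{definition}\label{d.compatible}
Two skew Anosov foliations are \emph{compatible} if they have models $t_1,t_2$ that induce the same action of $\Gamma$ on $S^1$, and such that $t_2\circ t_1^{-1}$ preserves orientation.
\end{definition}

Uniformly equivalent skew Anosov foliations are compatible. Indeed, choose coorientations that make the conjugacy increasing. It commutes with $u\mapsto u+2$, because points with nontrivial stabilizer are dense, and for such a point $u+2$ is the second fixed point of the stabilizer after $u$. So there are models with the same action on $\RR$. Then $t_2\circ t_1^{-1}$ descends to a homeomorphism of $\Theta/\Gamma$ homotopic to the identity, which preserves orientation.

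Minimal foliations of $T^1S$ are also compatible. By Matsumoto's theorem \cite{Ma}, in the form given in \cite[\S 2.2]{FP1}, each is the image of the weak stable foliation of the geodesic flow under a homeomorphism inducing the identity on $\pi_1(S)$. The action on $S^1$ factors through $\pi_1(S)$, so it is unchanged. The homeomorphism preserves orientation because the Euler number is nonzero.

\subsection{The circle at infinity}
A leaf $L$ of $\wcF$ is an open triangle in the coordinates $(b,c)$. We declare that $p_n\in L$ converges to $\xi\in S^1$ if at least two of the three points $\bar a(p_n),\bar b(p_n),\bar c(p_n)$ approach $\xi$. This makes $L\cup S^1$ a closed disk: the side $b=c$ is kept and the other two sides are collapsed to the point $\bar a$.

\begin{lemma}\label{l.shrink}
Let $p_n\in L$ converge to $\xi\in S^1$, and let $g_n\in\Gamma$ be such that $g_np_n$ is bounded. Then $\operatorname{diam}(g_nK)\to0$ for every compact $K\subset S^1\setminus\{\xi\}$.
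\end{lemma}

\begin{proof}
Suppose not. We may assume that $K$ is an arc $[u,v]$, that the length of $g_nK$ is bounded below, and that $g_np_n$ converges. Two points of the triple of $p_n$ bound an arc $A_n$ that shrinks to $\xi$. Their images under $g_n$ converge to distinct points, so the length of $g_nA_n$ is also bounded below.

Let $w_n\in A_n$ be sent by $g_n$ to the midpoint of $g_nA_n$. Then $(u,v,w_n)$ converges to a triple of distinct points, and the three points $g_nu,g_nv,g_nw_n$ stay uniformly apart. Lift $(u,v,w_n)$ to a convergent sequence in $\Theta$. Since $g_na(L)$ is bounded, its images under $g_n$ stay in a compact subset of $\Theta$. But the $g_n$ take infinitely many values, which contradicts proper discontinuity.
\end{proof}

\section{Compatible pairs of transverse foliations}\label{s.pairs}

From now until the end of \S\ref{s.reeb}, $\cF_1$ and $\cF_2$ are as in Theorem A, with models $t_1,t_2$ as in Definition \ref{d.compatible}.

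\subsection{Coordinates and orientations}
Let $x,y:\mt\to\RR$ be the first coordinates of $t_1$ and $t_2$. They are transverse coordinates for $\wcG$ in every small box. So $(x,y)$ is a local homeomorphism from the leaf space $\cO$ of $\wcG$, which may be non-Hausdorff, to $\RR^2$. A path in $\cO$ is \emph{vertical} if $x$ is constant on it, and \emph{horizontal} if $y$ is. Every leaf of $\wcG$ is a properly embedded line, since it lies in a foliated plane.

Suppose that two sequences are at bounded distance from each other, that each lies in a single leaf of $\wcF_1$ or $\wcF_2$, and that they converge to $\xi$ and $\xi'$. Then $\xi=\xi'$. Otherwise Lemma \ref{l.shrink} would give elements $g_n$ shrinking two arcs that cover $S^1$. In particular a ray of $\wcG$ has the same limit set in $S^1$ in both leaves containing it, and asymptotic rays have the same limit set.

Orient the leaves of $\wcF_i$ so that $S^1$ runs counterclockwise. Orient $\cG$ so that, in the leaves of $\wcF_1$, the function $y$ increases to the right of $\wcG$. Then $x$ increases to the left of $\wcG$ in the leaves of $\wcF_2$. Indeed, this sign depends only on whether $t_1$ and $t_2$ give the same orientation to $M$. It is as claimed for the weak foliations of $\varphi$, with the coordinates $(a,b,c)$ and $(c,a+2,b+2)$, which do give the same orientation.

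We write $\lambda^+(o)$ and $\lambda^-(o)$ for the limits in $S^1$ of the forward and backward rays of $o\in\cO$. They exist by Proposition \ref{p.landing} below. When they are distinct, our conventions say:
\begin{equation}\label{e.side}
\parbox{0.82\textwidth}{in its leaf of $\wcF_1$, the side of $o$ towards which $y$ increases is bounded at infinity by the counterclockwise arc from $\lambda^-(o)$ to $\lambda^+(o)$.}
\end{equation}

Two symmetries preserve these conventions. The \emph{exchange} swaps $\cF_1$ with $\cF_2$ and reverses $\cG$. The \emph{reflection} reverses both coorientations and the orientation of $S^1$, and keeps the orientation of $\cG$. Every statement below can be transformed by them.

\subsection{Pushing rays}

\begin{prop}\label{p.push}
Let $r$ be a ray of $o\in\cO$ converging to $\xi\in S^1$. Let $I$ be the component of $\{u\in\RR:\bar u\ne\xi\}$ containing $x(o)$, or $I=\{x(o)\}$ if $\bar x(o)=\xi$. Define $J$ in the same way from $y(o)$. For each $(x,y)\in I\times J$ there is a unique leaf with these coordinates that has a ray asymptotic to $r$, and it depends continuously on $(x,y)$.
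\end{prop}

\begin{proof}
Let $K\subset I\times J$ be a compact rectangle containing the coordinates of $o$. For $p\in r$ choose $g_p\in\Gamma$ taking $p$ into a fixed compact set. By Lemma \ref{l.shrink}, the diameter of $g_pK$ tends to zero as $p$ goes out along $r$. So a box around $p$, whose size tends to zero, contains exactly one plaque of $\wcG$ over each point of $K$. The plaques in overlapping boxes fit together into the required rays. A ray asymptotic to $r$ eventually passes through these boxes, which gives uniqueness.
\end{proof}

In particular, if $\lambda^\pm(o)\ne\bar x(o)$, then the corresponding rays of the horizontal neighbors of $o$ are asymptotic to that of $o$. The same holds for the vertical neighbors if $\lambda^\pm(o)\neq\bar y(o)$.

\subsection{Nodes and saddles}\label{ss.nodes}
Let $c\in\cO$ be invariant under $\gamma\ne1$. The two actions of $\gamma$ on $\RR$ differ by an even translation and both have fixed points, so they coincide. After a change of coordinate commuting with $u\mapsto u+2$, the fixed points are the integers. Then $c$ has coordinates $(i,j)\in\ZZ^2$, and it joins $\bar0$ to $\bar1$ in one direction or the other. We call $c$ a \emph{node} if $i-j$ is even, and a \emph{saddle} otherwise. Near a node, $\gamma$ contracts both coordinates or expands both. Near a saddle it contracts one and expands the other.

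Let $c$ be a node, and apply Proposition \ref{p.push} to its ray ending at $\overline{i+1}$. We obtain an open set $W(c)\subset\cO$, the \emph{basin} of $c$, which is mapped homeomorphically onto $(i-1,i+1)\times(j-1,j+1)$. It consists of all leaves having a ray asymptotic to that ray of $c$. The node is a \emph{sink} if this ray is the forward one, and a \emph{source} otherwise. Sinks and sources project to attracting and repelling closed leaves of $\cG$.

A basin contains only one node, and distinct sinks have disjoint basins. On the basin of a sink, $\lambda^+=\overline{i+1}$ differs from both $\bar x$ and $\bar y$. The same holds for $\lambda^-$ on the basin of a source.

\section{Landing of rays}\label{s.landing}

This section describes the asymptotic behavior of every ray.

\begin{prop}\label{p.landing}
Every ray of $\wcG$ converges to a point of $S^1$. If $\lambda^+(o)\notin\{\bar x(o),\bar y(o)\}$, then $o$ is in the basin of a sink. If $\lambda^-(o)\notin\{\bar x(o),\bar y(o)\}$, then $o$ is in the basin of a source.
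\end{prop}

We first study the closed, $\Gamma$-invariant, $\wcG$-saturated set $\cT=\{p\in\mt:\bar x(p)=\bar y(p)\}$. It contains all the nodes.

\begin{lemma}\label{l.tori}
The nodes project to finitely many closed leaves. Every leaf in $\cT$ that is not a node lies in the basin of a sink and in the basin of a source.
\end{lemma}

\begin{proof}
In a box, $\cT$ is given by an equation $y=x+2n$. So $\cT/\Gamma$ is a closed two-sided surface, foliated by $\cG$, and each of its components $T$ is a torus.

Suppose that $T$ has no closed leaf. By Kneser's theorem \cite{HH}, $\cG|_T$ is the suspension of a circle homeomorphism with irrational rotation number. Its lift to the universal cover of $T$ has leaf space a line, and the action of $\pi_1(T)$ on this line is semiconjugate to a faithful action by translations. The function $x$ is locally injective on the line, so it embeds the line equivariantly in $\RR$.

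Choose an interval of leaves on which $x$ varies by less than $2$ and the semiconjugacy is not constant. Choose three leaves whose images are distinct interior points of the image of this interval. They give a point of $\Theta$. The infinitely many elements of $\pi_1(T)$ with sufficiently small translation length move it to distinct points of a compact subset of $\Theta$. This contradicts proper discontinuity.

So $T$ has a closed leaf. The closed leaves of $T$ lift to nodes, so they are isolated. Their union is closed in $T$, so there are finitely many. By the Poincar\'e--Bendixson theorem every other leaf of $T$ spirals to closed leaves in both directions, necessarily to a sink in the future and to a source in the past.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.landing}]
By the exchange it is enough to treat the forward ray $r$ of $o$. Its limit set in $S^1$ is nonempty and connected. If it is contained in $\{\bar x(o),\bar y(o)\}$, it is a point.

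Otherwise there are $p_n\in r$ converging to some $\xi\notin\{\bar x(o),\bar y(o)\}$. After passing to a subsequence, choose $g_n\in\Gamma$ with $g_np_n\to p$. Lemma \ref{l.shrink} gives $\bar x(p)=\bar y(p)$. Hence the $\omega$-limit set of the projection of $r$ meets $\cT/\Gamma$, and by Lemma \ref{l.tori} it contains the projection of a node. If this node were a source, then $o$ would itself be a source, and $r$ would converge to $\bar x(o)$. So it is a sink, $o$ lies in the basin of a sink, and $r$ converges.
\end{proof}

\section{Absence of nodes implies Anosov}\label{s.anosov}

Here we obtain the first alternative of Theorem A.

\begin{theorem}\label{t.anosov}
If there is no node, then a homeomorphism of $M$ homotopic to the identity takes $\cG$, $\cF_1$ and $\cF_2$ to the orbit foliation and the weak foliations of the flow $\varphi$ of the model $t_1$.
\end{theorem}

\begin{proof}
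By Lemma \ref{l.tori}, $\cT$ is empty. After adding an even integer to the coordinates of $t_2$, we have $0<y-x<2$ on $\mt$, and so the two actions on $\RR$ coincide. By Proposition \ref{p.landing}, each endpoint of a leaf is its own $\bar x$ or its own $\bar y$.

Suppose that both endpoints of $o$ are $\bar y(o)$. Then $o$ cuts off a region of its $\wcF_1$-leaf that accumulates only at $\bar y(o)$. The vertical neighbors of $o$ in this region end at $\bar y(o)$, which is neither their $\bar x$ nor their $\bar y$. This is impossible. By the exchange, the endpoints cannot both be $\bar x(o)$ either.

Next suppose that $\lambda^-(o)=\bar x(o)$ and $\lambda^+(o)=\bar y(o)$. By \eqref{e.side}, a vertical neighbor $o'$ with $y(o')$ slightly larger than $y(o)$ has its endpoints in the arc from $\bar x(o)$ to $\bar y(o)$. But one of them is $\bar y(o')$, which is outside that arc. We conclude that $\lambda^-=\bar y$ and $\lambda^+=\bar x$ everywhere.

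If two distinct leaves had the same coordinates, every leaf between them in their $\wcF_1$-leaf would have backward endpoint equal to one of their two endpoints. This fails for nearby leaves with a different $y$. So $(x,y)$ is injective on $\cO$. By Proposition \ref{p.push}, whenever the image contains $(x,y)$ it contains $(y-2,y)\times\{y\}$ and $\{x\}\times(x,x+2)$. Therefore $(x,y)$ is an equivariant homeomorphism from $\cO$ onto the orbit space $\{a<c<a+2\}$ of $\varphi$.

We finish with the standard averaging argument (cf. \cite{Gh,Ba}). Let $\psi$ be a flow along $\cG$. A partition of unity on $M$, together with the time parameter of $\varphi$, gives a continuous equivariant map $f:\mt\to\mt$ sending each leaf of $\wcG$ into the orbit with the same coordinates. Write $f(\psi_sp)=\varphi_{u(p,s)}f(p)$. The map $f$ is at bounded distance from the identity, and the leaf and the orbit have the same endpoints. Hence $u(p,s)\to\pm\infty$ as $s\to\pm\infty$. By compactness of $M$ there is $T>0$ with $u(p,T)>0$ for all $p$. Put $v(p)=\frac1T\int_0^Tu(p,s)\,ds$. The map $p\mapsto\varphi_{v(p)}f(p)$ moves along orbits with speed $u(p,T)/T>0$, so it is an equivariant homeomorphism with the required properties.
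\end{proof}

\section{Outermost periodic leaves}\label{s.periodic}

Fix $\gamma\neq1$ preserving some leaf of $\wcG$, and normalize the coordinate as in \S\ref{ss.nodes}. Leaves of $\wcG$ invariant under $\gamma$ will be called \emph{fixed}. We call $R_i=\{x=i\}$ and $B_j=\{y=j\}$, for $i,j\in\ZZ$, the \emph{red} and \emph{blue} leaves. In $N=\mt/\langle\gamma\rangle$ they are properly embedded open annuli, and the fixed leaves are circles. It helps to picture a cross section of $N$, with red and blue lines crossing at nodes and saddles.

A \emph{cell} is an open square $(k,k+1)\times(l,l+1)$ with $k,l\in\ZZ$. It is \emph{diagonal} if $k-l$ is even. The goal of this section is Proposition \ref{p.chain}, which describes the outer boundary of the picture.

\subsection{Arms and edges}

\begin{lemma}\label{l.finite}
Each red or blue leaf contains only finitely many fixed leaves.
\end{lemma}

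\begin{proof}
By the exchange, consider $R_i$. Some ray has an endpoint different from its $\bar x$; for instance, one ray of a fixed leaf. Let $x_0$ be its first coordinate and $\xi_0\in(x_0,x_0+2)$ a lift of its endpoint. If $g\in\Gamma$ and $g\xi_0\in(i,i+2)$, pushing the translated ray horizontally gives a ray in $R_i$ ending at $\overline{g\xi_0}$. By minimality, each component of $S^1\setminus\{\bar0,\bar1\}$ contains the endpoint of a ray in $R_i$.

The fixed leaves lie in $y^{-1}(\ZZ)$, so they are locally finite in $R_i$. If there were infinitely many, they would cut a half-plane of $R_i$ into bands accumulating only at $\bar0$ and $\bar1$. No ray could then end in the open ideal arc of that half-plane.
\end{proof}

It follows that an element preserving $R_i$ preserves each fixed leaf in it, since it respects their linear order. So we may assume that $\gamma$ generates the stabilizer of $R_0$. It then generates the stabilizer of every $R_i$, because a root of $\gamma$ has the same fixed points in $\RR$.

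Let $c$ be a fixed leaf with coordinates $(i,j)$. Pushing vertically its ray ending at $\overline{j+1}$ gives two $\gamma$-invariant families of leaves in $R_i$, over $\{i\}\times(j,j+1)$ and $\{i\}\times(j-1,j)$. These are the \emph{positive} and \emph{negative vertical arms} of $c$. Pushing horizontally the ray ending at $\overline{i+1}$ gives the two \emph{horizontal arms}, which lie in $B_j$.

A leaf in an arm has an \emph{inner} ray, asymptotic to $c$, and an \emph{outer} ray. The arm is \emph{incoming} if the inner rays are forward rays, and \emph{outgoing} otherwise. All arms of a sink are incoming, and all arms of a source are outgoing. At a saddle, the arms of one direction are incoming and those of the other are outgoing.

Consider a vertical arm of $c$. It is \emph{free} if there is no other fixed leaf in $R_i$ on that side of $c$. Otherwise let $c'$ be the nearest one. By the Poincar\'e--Bendixson theorem, every leaf between $c$ and $c'$ spirals to one of them in the future and to the other in the past. So the arm fills the region between them, and it is also an arm of $c'$. We call it an \emph{edge}.

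The ends of a vertical edge either have the same coordinate $y$, or their coordinates differ by one. In the first case we have a \emph{Reeb edge}, which joins two saddles or two nodes. Reeb edges project to Reeb annuli, and every Reeb annulus arises in this way for a suitable $\gamma$. In the second case the edge joins a saddle to a node. As $y$ is monotone across a sequence of edges of the second kind, we have:
\begin{equation}\label{e.walk}
\text{between two fixed leaves of $R_i$ with the same $y$ there is a Reeb edge.}
\end{equation}
The same terminology and remarks apply to horizontal arms.

\begin{lemma}\label{l.free}
A free vertical arm is incoming, and contains a leaf with $\lambda^-=\bar y$. A free horizontal arm is outgoing, and contains a leaf with $\lambda^+=\bar x$.
\end{lemma}

\begin{proof}
By the exchange, consider a free vertical arm of $c$, lying over $\{i\}\times J$.

Suppose that no leaf of the arm has outer endpoint equal to its $\bar y$. By Proposition \ref{p.push} the outer rays are all asymptotic to each other, and their common endpoint $\xi$ is fixed by $\gamma$. Push one of them vertically over the component of $\{u:\bar u\neq\xi\}$ containing $J$. By uniqueness the resulting family is $\gamma$-invariant. Its member over the midpoint of that component is a fixed leaf $c'$, and the outer rays are asymptotic to the ray of $c'$ not ending at $\bar y(c')$. If $c'=c$, the inner and outer rays would be asymptotic to the same ray of $c$. This is impossible, since one is forward and the other backward. So $c'$ is another fixed leaf on the side of the arm, and the arm is not free.

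Thus some outer endpoint equals $\bar y$ for some $y\in J$. It lies in the ideal arc on the side of $c$ containing the arm, so this arc is the closure of the image of $J$. Whether $J=(j,j+1)$ or $J=(j-1,j)$, \eqref{e.side} now gives $\lambda^-(c)=\bar j$. Hence $\lambda^+(c)=\overline{j+1}$ and the inner rays are forward.
\end{proof}

\subsection{The basin of a sink}
The next lemma is the key step of this section. It plays the orientation of $\cG$ against that of the circle.

\begin{lemma}\label{l.nofront}
Let $c$ be a fixed sink and let $o\in W(c)$ satisfy $x(o)\notin\ZZ$. Then $\lambda^-(o)\neq\bar x(o)$.
\end{lemma}

\begin{proof}
Suppose that $\lambda^-(o)=\bar x(o)$. Then $o$ is neither a node nor in the basin of a source, so $\bar x(o)\ne\bar y(o)$ by Lemma \ref{l.tori}. Write $y_0=y(o)$, and choose $u$ with $\bar u=\bar x(o)$ and $u<y_0<u+2$. Pushing the backward ray gives a vertical path $o(y)$, $y\in(u,u+2)$, through $o$, on which $\lambda^-=\bar u$.

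The point $\lambda^+(o)$ is fixed by $\gamma$ and differs from $\bar u$ and $\bar y_0$. Let $\zeta\in(u,u+2)$ be its lift. By the reflection we may assume that $\zeta<y_0$. For $y\in[y_0,u+2)$, \eqref{e.side} shows that $\lambda^+(o(y))$ lies in the image of $[u,\zeta]$, so it is not $\bar y$. By Proposition \ref{p.push} the forward rays of these leaves are all asymptotic to each other. Hence $o(y)\in W(c)$ for all $y\in[y_0,u+2)$.

The range of $y$ on $W(c)$ is $(\zeta,\zeta+2)$, which contains $u+2$. So as $y\to u+2$, the leaves $o(y)$ converge to the leaf $o_*\in W(c)$ with coordinates $(x(o),u+2)$. This leaf lies in $\cT$, and it is not a node because $o_*\neq c$. By Lemma \ref{l.tori} it lies in the basin of a source. That basin is open, so it contains some $o(y)$. This contradicts $\lambda^-(o(y))=\bar x(o(y))$.
\end{proof}

The \emph{quadrants} of a fixed node are the parts of its basin lying over the four cells around it.

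\begin{lemma}\label{l.quadrant}
Let $U$ be a quadrant of a fixed sink. If $U$ meets the basin of a fixed source $c'$, then $U\subset W(c')$; in particular $\lambda^-\in\{\bar0,\bar1\}$ on $U$. If $U$ lies over a diagonal cell, then it is contained in the basin of a fixed source.
\end{lemma}

\begin{proof}
By Lemma \ref{l.nofront} and Proposition \ref{p.push}, the backward rays along any horizontal segment of $U$ are asymptotic to each other.

Suppose that $U$ meets $W(c')$. Then $U\cap W(c')$ contains a full horizontal segment of $U$ and its images under all powers of $\gamma$. For each $x$, both $U$ and $W(c')$ contain vertical paths joining any two of these segments. The leaves crossed by a transversal between two leaves of a foliated plane are exactly those that separate them. So these paths coincide, and $U\subset W(c')$.

Now let the cell be diagonal. Each horizontal segment of $U$ contains a leaf with $\bar x=\bar y$. There $\lambda^-\neq\bar y$, by Lemma \ref{l.nofront}. So $\lambda^-\notin\{\bar x,\bar y\}$ on the whole of $U$. By Proposition \ref{p.landing}, $U$ is covered by basins of sources. These are open and disjoint, so $U$ lies in only one of them. Since $U$ is $\gamma$-invariant, that source is fixed.
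\end{proof}

\begin{coro}\label{c.nodearms}
A fixed node has no free arm.
\end{coro}

\begin{proof}
By the exchange, consider a sink. Its horizontal arms are incoming, so by Lemma \ref{l.free} they are not free. A free vertical arm would contain a leaf with $\lambda^-=\bar y\notin\{\bar0,\bar1\}$. Its horizontal neighbors would have the same backward endpoint. On one side they lie in a quadrant over a diagonal cell, which contradicts Lemma \ref{l.quadrant}.
\end{proof}

\subsection{Chains of arms}
An arm \emph{borders} a cell $Q$ if it lies over a side of $Q$. A fixed leaf over a corner of $Q$ has two arms bordering $Q$, one vertical and one horizontal.

Start with a free arm, or an arm of a node, that borders $Q$. Follow it, and on reaching a saddle continue along the other arm of that saddle bordering $Q$. This defines a \emph{chain} over $Q$. The procedure is reversible and, by Lemma \ref{l.finite}, involves finitely many arms. So a chain ends either at a node or with a free arm. At each saddle one of the two arms is incoming and the other outgoing. Hence a chain runs everywhere with the orientation of $\cG$, or everywhere against it.

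\begin{prop}\label{p.chain}
Suppose that a chain over $Q$ starts with a free arm and ends at a node $n$. Then $Q$ is not diagonal. Moreover, the chain over $Q$ that starts with the other arm of $n$ ends with a free arm, of the same direction (vertical or horizontal) as the first one.
\end{prop}

\begin{proof}
Near a saddle, $\gamma$ contracts one coordinate and expands the other. So if a sequence of leaves over $Q$ converges to a point of one arm of a chain, then its images under suitable powers of $\gamma$ accumulate at a point of the next arm. By induction they accumulate on every arm of the chain.

By the exchange, suppose that the first arm is vertical. It is incoming, so $n$ is a sink. Let $U$ be the quadrant of $n$ over $Q$. By Lemma \ref{l.free} the first arm contains a leaf $o$ with $\lambda^-(o)=\bar y(o)\notin\{\bar0,\bar1\}$. Its horizontal neighbors over $Q$ have the same backward endpoint. By the previous paragraph, the image of one of them under a power of $\gamma$ lies in $U$. By Lemma \ref{l.quadrant}, $Q$ is not diagonal and $U$ meets the basin of no fixed source.

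The second chain runs against $\cG$. If it ended at a node, that node would be a source. The first paragraph, applied to a sequence in $U$, would then show that its basin meets $U$. So the chain ends with a free arm. This arm is incoming, and hence vertical by Lemma \ref{l.free}.
\end{proof}

\section{Propagation of Reeb annuli}\label{s.reeb}

We keep the notation of \S\ref{s.periodic}. Call a fixed saddle \emph{rising} if one of its negative arms is free and the other is a Reeb edge. Call it \emph{falling} if the same holds for its positive arms. The reflection interchanges the two notions. We will prove:

\begin{theorem}\label{t.propagate}
Suppose that there is a fixed node. Then, possibly after the reflection, there is $(i,j)$ such that for every $k\ge0$ there is a rising saddle with coordinates $(i+k,j+k)$.
\end{theorem}

\subsection{Lenses and faces}
In this subsection we work in $N$, which is homotopy equivalent to a circle. Let $e$ be a horizontal Reeb edge. Its ends $s,s'$ lie in one red leaf $R_i$, where they bound an annulus $[s,s']$. The embedded torus $e\cup[s,s']$ bounds a compact region $V(e)$, the \emph{lens} of $e$. It lies on the same side of $R_i$ as $e$, and meets $R_i$ exactly in $[s,s']$. It meets no other red leaf, because such a leaf is connected, unbounded and disjoint from $\partial V(e)$. Symmetrically, a vertical Reeb edge has a lens that meets only one blue leaf.

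A \emph{face} is a component of the preimage in $N$ of a cell. A face that meets a lens is contained in it.

\begin{lemma}\label{l.face}
A face contained in a lens has a node in its closure.
\end{lemma}

\begin{proof}
Lift a ray of $\cG$ in the face to $\mt$. It is proper and stays in a set that is compact modulo $\gamma$. So it contains points $p_n$ with $\gamma^{k_n}p_n\to p$, where $k_n\to+\infty$ or $k_n\to-\infty$. The coordinates $(i,j)$ of $p$ are both attracting or both repelling fixed points of $\gamma$, so $i-j$ is even. The leaf through $p$ projects to a component of $R_i\cap B_j$ contained in the compact closure of the face. It is therefore a circle, and so a node.
\end{proof}

\begin{lemma}\label{l.across}
Let $e\subset R_i$ be a vertical Reeb edge with ends in $B_j$. For some choice of sign, the face adjacent to $e$ on the side of $R_{i\pm1}$ has closure meeting $R_{i\pm1}$, and $B_j$ contains two edges joining $R_i$ to $R_{i\pm1}$. In particular there is a fixed node.
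\end{lemma}

\begin{proof}
Let $c,c'$ be the ends of $e$, and suppose first that they are saddles. One of the two faces adjacent to $e$ lies in $V(e)$. Its closure contains a node, by Lemma \ref{l.face}. The lens meets no blue leaf other than $B_j$, so this node has coordinates $(i\pm1,j)$ and lies between $c$ and $c'$ in $B_j$. Going from $c$ to $c'$ in $B_j$, we pass from $R_i$ to $R_{i\pm1}$ and back. This gives the two edges.

Now suppose that $c$ is a sink and $c'$ a source. The two quadrants of $c$ adjacent to $e$ meet $W(c')$, so by Lemma \ref{l.quadrant} they are contained in $W(c')$. The horizontal arms of $c$ are edges, by Corollary \ref{c.nodearms}. If one of them is a Reeb edge, it ends at a source whose basin meets one of these quadrants, and this source must be $c'$. In the same way, a horizontal Reeb edge at $c'$ must end at $c$. But $B_j$ contains at most one edge between $c$ and $c'$. So on one side of $R_i$ neither $c$ nor $c'$ has a horizontal Reeb edge. Their arms on that side are the two required edges, and they lie in the closure of the face adjacent to $e$.
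\end{proof}

\begin{lemma}\label{l.saddle}
Let $s$ be a fixed saddle with a free vertical arm.
\begin{enumerate}[label={\upshape(\roman*)}]
\item The two horizontal arms of $s$ are not both Reeb edges.
\item If $s$ also has a free horizontal arm, then its two remaining arms are not both Reeb edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(i,j)$ be the coordinates of $s$. The other end of a horizontal Reeb edge at $s$ lies in $R_i$, on the side opposite to the free vertical arm.

(i) Suppose that both horizontal arms are Reeb edges, and let $s'$ be the nearer to $s$ of their other ends. The two lenses lie on opposite sides of $R_i$, and both contain $[s,s']$. By \eqref{e.walk} there is a Reeb edge in $[s,s']$. Each of its two adjacent faces lies in one of the lenses, so neither has closure meeting another red leaf. This contradicts Lemma \ref{l.across}.

(ii) Suppose that the remaining arms are Reeb edges $e$ (horizontal) and $e'$ (vertical). The red part of $\partial V(e)$ starts with $e'$, so $V(e)$ contains the face between $e$ and $e'$ at $s$. So does $V(e')$, by the same argument. Hence the closure of this face meets no red leaf except $R_i$ and no blue leaf except $B_j$. It then contains no node, contrary to Lemma \ref{l.face}.
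\end{proof}

\subsection{Proof of Theorem \ref{t.propagate}}
Consider the four cells around a saddle. The one bordered by its two positive arms and the one bordered by its two negative arms are not diagonal. The other two are diagonal. So Proposition \ref{p.chain} gives:
\begin{equation}\label{e.mixed}
\parbox{0.82\textwidth}{if a saddle has a free arm, then its arm of the other direction and the opposite sign is either free or a Reeb edge.}
\end{equation}

\begin{lemma}\label{l.step1}
Suppose that a fixed saddle at $(i,j)$ has one free positive arm, and that its other positive arm is an edge ending at a node. Then there is a rising saddle at $(i+1,j+1)$.
\end{lemma}

\begin{proof}
By the exchange, assume that the free arm is horizontal. The node $n$ then has coordinates $(i,j+1)$. The two positive arms form a chain over $Q=(i,i+1)\times(j,j+1)$. By Proposition \ref{p.chain}, the chain over $Q$ starting with the horizontal arm of $n$ ends with a free horizontal arm.

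The first arm of this second chain is not free, by Corollary \ref{c.nodearms}. So it is an edge from $n$ to a saddle at $(i+1,j+1)$. Every later edge joins two saddles and is thus a Reeb edge. Hence all the saddles of the chain are at $(i+1,j+1)$. The last one is left by a free horizontal arm and entered by a vertical edge. That edge is not the first arm of the chain, so it is a Reeb edge. Both arms border $Q$, so they are negative, and this saddle is rising.
\end{proof}

\begin{lemma}\label{l.step2}
Let $s$ be a rising saddle at $(i,j)$. Then one positive arm of $s$ is free, and the other is an edge ending at a node. Moreover:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $R_i\cap B_j$ contains two fixed leaves;
\item some blue leaf contains two edges joining $R_i$ to $R_{i+1}$;
\item some red leaf contains two edges joining $B_j$ to $B_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
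The statement is invariant under the exchange. So assume that the negative vertical arm is free and that the negative horizontal arm is a Reeb edge $e$. Its other end $s'$ lies in $R_i\cap B_j$, which gives (i).

The positive horizontal arm is not a Reeb edge, by Lemma \ref{l.saddle}(i). By \eqref{e.mixed} it is free. The positive vertical arm is not free, because $s'$ lies on that side of $s$. It is not a Reeb edge, by Lemma \ref{l.saddle}(ii). So it ends at a node in $B_{j+1}$.

Going from $s$ to $s'$ in $R_i$, we pass from $B_j$ to $B_{j+1}$ and back, which gives (iii). By \eqref{e.walk} there is a Reeb edge in $[s,s']$. Its face on the side $x<i$ lies in $V(e)$, so the closure of that face misses $R_{i-1}$. Thus Lemma \ref{l.across} holds with the sign $+$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.propagate}]
By Lemmas \ref{l.step1} and \ref{l.step2}, a rising saddle at $(i,j)$ produces one at $(i+1,j+1)$. So it is enough to find one saddle that is rising or falling. Suppose that there is none.

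Let $R_i$ contain a fixed node, and let $s$ be an outermost fixed leaf of $R_i$ (Lemma \ref{l.finite}). It has a free vertical arm, so it is a saddle by Corollary \ref{c.nodearms}. After the reflection we may assume that this arm is negative.

The negative horizontal arm of $s$ is not a Reeb edge, since $s$ is not rising. It does not end at a node, since the reflected Lemma \ref{l.step1} would then give a falling saddle. So it is free.

The positive vertical arm is not free, because $R_i$ contains a node. By \eqref{e.mixed} it is a Reeb edge. Again by \eqref{e.mixed}, the positive horizontal arm is free or a Reeb edge. In the first case $s$ is falling. The second case contradicts Lemma \ref{l.saddle}(ii).
\end{proof}

\subsection{Proof of Theorem A and Corollary B}
If there is no node, then (1) holds by Theorem \ref{t.anosov}. If there is one, then Theorem \ref{t.propagate}, Lemma \ref{l.step2}(i) and \eqref{e.walk} give Reeb annuli in both foliations. The orbit space of an Anosov flow is Hausdorff, so the two alternatives exclude each other.

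Now let $\gamma$ be the core of any Reeb annulus. By Lemma \ref{l.across} or its exchange, $\gamma$ fixes a node. So Theorem \ref{t.propagate} applies, and by Lemma \ref{l.step2} there are fixed nodes both of whose coordinates are arbitrarily large. By Lemma \ref{l.tori}, some $h\in\Gamma$ sends one fixed node to another that differs from it in both coordinates.

The group $\langle\gamma\rangle$ is the stabilizer of every red leaf, so $h$ normalizes it. Hence $h$ permutes the red leaves and the blue leaves, in each case by a nontrivial translation of the index. It follows that $h^2$ commutes with $\gamma$, and that no nontrivial power of $h$ lies in $\langle\gamma\rangle$. So $\langle\gamma,h^2\rangle\cong\ZZ^2$, which proves (a).

Conclusions (i) and (ii) of Lemma \ref{l.step2} hold for all large $i$. Applying powers of $h$, we see that for every $i\in\ZZ$ the leaf $R_i$ contains two fixed leaves in one blue leaf, and that some blue leaf contains two edges from $R_i$ to $R_{i+1}$. A leaf of $\wcG$ in such an edge has endpoints $\overline{i+1}$ and $\overline{i+2}$. Therefore every leaf $L$ of $\wcF_1$ contains two distinct leaves $o,o'$ that join $\bar0$ to $\bar1$ and have the same coordinate $y$.

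No transversal in $L$ joins $o$ to $o'$. The leaf space of $\wcG|_L$ is a simply connected 1-manifold. In it, the set formed by $o$, $o'$ and the leaves separating them is a finite union of closed intervals, with consecutive intervals having non-separated endpoints. There are at least two intervals, and all these leaves join $\bar0$ to $\bar1$. This gives the bigon in $L$. Using Lemma \ref{l.step2}(iii) instead gives the bigons in the leaves of $\wcF_2$, and (b) follows.

Finally, by Lemma \ref{l.tori} only finitely many conjugacy classes of groups $\langle\gamma\rangle$ occur. For each of them there are finitely many edges modulo $h$, by Lemma \ref{l.finite}. So there are finitely many Reeb annuli, and Theorem A is proved.

Corollary B follows, because uniformly equivalent skew Anosov foliations are compatible and the fundamental group of a closed hyperbolic 3-manifold contains no $\ZZ^2$. \qed

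\section{Anosov foliations that are not $\RR$-covered}\label{s.tilt}

In this section we prove Theorem C. Let $\varphi$ be the smooth Anosov flow, with generator $X$ and weak stable foliation $\cF$. The plane field $T\cF$ is of class $C^1$ (see \cite{Ha}), so it is the kernel of a $C^1$ form $\omega$. Replace $\omega$ by $\int_0^T\varphi_s^*\omega\,ds$ for large $T$. Since the flow expands the direction normal to $\cF$, we then have $\mathcal L_X\omega=r\omega$ with $r>0$.

Choose a smooth vector field $Y$ with $\omega(Y)$ so close to $1$ in the $C^1$ topology that $X(\omega(Y))<r\,\omega(Y)$. Let $\psi$ be its flow. Since $\omega(X)=0$,
\[
(\mathcal L_Y\omega)(X)=\omega([X,Y])=X(\omega(Y))-r\,\omega(Y)<0.
\]
So for all small $t\neq0$ the function $(\psi_{-t}^*\omega)(X)$ has no zeros. This means that $X$ is transverse to $\cF'=\psi_t(\cF)$, and hence that $\cF'$ is transverse to $\cF$.

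Let $L_1,L_2$ be distinct non-separated leaves of $\wcF$. They are limits of one sequence of leaves, lying on one side of them. Choose the sign of $t$ so that $\psi_t$ moves $L_1$ and $L_2$ towards that side. Fix a small $\delta>0$, and take $|t|$ much smaller than $\delta$. The leaves $E_k=\psi_t(L_k)$ of $\wcF'$, $k=1,2$, are distinct and non-separated. So no transversal to $\wcF'$ meets both.

For $q\in\mt$ let $\sigma(q)$ be the orbit segment of $\psi$ from $q$ to $\psi_t(q)$. Pick $p_k\in L_k$. Choose a leaf $L$ of the approximating sequence that, for $k=1,2$, meets the interior of $\sigma(p_k)$ and crosses the strong unstable leaf of $p_k$ at distance less than $\delta$ from $p_k$.

We claim that $L$ meets $E_k$. If not, the set of $q\in L_k$ such that $\sigma(q)$ meets $L$ is open, closed and nonempty, so it is all of $L_k$. On the other hand, the flow expands unstable segments. So there is $s>0$ such that $L$ crosses the strong unstable leaf of $q=\varphi_s(p_k)$ at distance exactly $\delta$ from $q$. The leaf $L$ meets a foliation box around $q$ in only one plaque, and $|t|$ is much smaller than $\delta$. Hence $\sigma(q)$ misses $L$. This contradiction proves the claim.

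Thus $L$ contains two leaves of $\wcF\cap\wcF'$, one in $E_1$ and one in $E_2$, that are not joined by a transversal in $L$. The leaf space of the intersection is therefore not Hausdorff, and $f=\psi_t$ has the required properties.

There are closed hyperbolic 3-manifolds carrying transitive Anosov flows that are not $\RR$-covered \cite{BI}, \cite[Theorem 1.1]{BY}. After passing to a finite cover, the weak stable foliation $\cF$ is coorientable. Both $\cF$ and $f(\cF)$ are minimal, since the flow is transitive. Their intersection has non-Hausdorff leaf space in an atoroidal manifold, which answers Question \ref{q2}. It is not the orbit foliation of a topological Anosov flow, since the orbit space of such a flow is a plane \cite{Ba,Fe,BM}. This answers Question \ref{q1}. \qed

\end{document}
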